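\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Fom}{{\langle F, \omega \rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Inverse mean curvature flow of conical graphs]{A short proof of long time existence for inverse mean curvature flow of asymptotically conical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daskalopoulos and Huisken proved that a convex entire graph lying between two parallel round cones has a unique evolution by {\em inverse mean curvature flow} until the cones become flat, and that it then converges to a plane. We give a short proof of this theorem. It rests on one {\em pointwise inequality} for the function $x_{n+1}-b\,|X|$ of the position $X$. For one choice of $b$ the inequality keeps the solution inside the moving cone, and for another it bounds the speed. Uniqueness follows from a {\em shift in time} and needs no curvature bounds.
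\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge 2$ and let $M_t=F(M^n,t)$ be hypersurfaces in $\R^{n+1}$ with exterior unit normal $\nu$ and mean curvature $H>0$. They form a solution of {\em inverse mean curvature flow} when
\begin{equation}\label{eqn-IMCF}
\frac{\partial F}{\partial t}=\frac1H\,\nu .
\end{equation}
Closed star-shaped solutions exist for all time by the work of Gerhardt \cite{Ge} and Urbas \cite{Ur1}, and Urbas \cite{Ur2} showed that closed uniformly convex solutions stay uniformly convex. The central issue for regularity is to keep $H$ away from zero; see Huisken and Ilmanen \cite{HI}.

We are concerned with entire graphs $x_{n+1}=u(x,t)$, $x\in\R^n$, with the downward normal. Put $\om:=e_{n+1}$ and $W:=\sqrt{1+|Du|^2}$. Up to tangential diffeomorphisms, \eqref{eqn-IMCF} becomes
\begin{equation}\label{eqn-graph}
u_t=-\frac1{Q[u]},\qquad Q[u]:=\frac HW=a_{ij}(Du)\,D_{ij}u,
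\end{equation}
where
$$a_{ij}(p):=\frac1{1+|p|^2}\Big(\delta_{ij}-\frac{p_ip_j}{1+|p|^2}\Big).$$
By an {\em entire solution} on $[0,T)$ we mean a function $u\in C^0(\R^n\times[0,T))$ which for $t>0$ is $C^\infty$ smooth, has $H>0$ and satisfies \eqref{eqn-graph}. Such a function decreases in $t$.

Given $\al_0>0$, the cone $x_{n+1}=\al(t)|x|$ with $\al(0)=\al_0$ solves \eqref{eqn-graph} away from its vertex when
\begin{equation}\label{eqn-alpha}
\al'=-\frac{1+\al^2}{(n-1)\,\al}.
\end{equation}
Thus $1+\al(t)^2=e^{2(T-t)/(n-1)}$, and the cone becomes flat at the time
$$T:=\frac{n-1}2\,\log(1+\al_0^2).$$
Our aim is a short proof of the main theorem of Daskalopoulos and Huisken \cite[Theorem 1.1]{DH}.

\begin{thm}\label{thm-main}
Let $M_0$ be the graph of a convex $C^2$ function $u_0:\R^n\to\R$. Assume that, for positive constants $\al_0,\kappa,c_0,C_0$,
\begin{equation}\label{eqn-cone0}
\al_0|x|\le u_0(x)\le\al_0|x|+\kappa\qquad\mbox{on }\R^n
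\end{equation}
and
\begin{equation}\label{eqn-H0}
c_0\le H\,\Fom\le C_0\qquad\mbox{on }M_0 .
\end{equation}
Then there is exactly one entire solution $u$ on $[0,T)$ with $u(\cdot,0)=u_0$ and
\begin{equation}\label{eqn-conet}
\al(t)|x|\le u(x,t)\le\al(t)|x|+\kappa\qquad\mbox{on }\R^n\times[0,T).
\end{equation}
Its graphs $M_t$ are convex, and for $0<t<T$ they can be parametrized so as to solve \eqref{eqn-IMCF}. As $t\to T$, the function $u(\cdot,t)$ converges to a constant $h\in[0,\kappa]$ in $C^{1,\beta}_{\rm loc}(\R^n)$, for every $\beta\in(0,1)$.
\end{thm}

Two routes to existence are known. The proof in \cite{DH} builds a short time solution from solutions of superlinear growth and determines its curvature at spatial infinity. It then bounds $1/H$ by $L^p$ estimates, a Hardy inequality and Moser iteration.

The second route, which is the closest to ours, is due to Choi and Daskalopoulos \cite{CD}. They approximate by closed convex solutions, and show by the maximum principle that
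\begin{equation}\label{eqn-CD}
H^{-1}\le C\,(1+t^{-1/2})\,|F|
\end{equation}
as long as such a solution lies in a fixed round cone \cite[Theorem 1.4]{CD}. Their test function involves the polar angle, whose evolution they compute in spherical coordinates. The resulting existence theorem covers far more general convex initial data than Theorem \ref{thm-main}, and was extended to singular data by Choi and Hung \cite{CH}. It does not assert \eqref{eqn-conet} or uniqueness.

From \cite{CD} we take the use of closed approximations, the form of the estimate \eqref{eqn-CD}, and the plan of proving it by the maximum principle. The simplification comes from the function
$$f:=\Fom-b\,|F| .$$
Its evolution follows directly from $\Delta F=-H\nu$ (Lemma \ref{lem-key}), and it serves two purposes. When $\{f=0\}$ is the moving cone, the lower bound for its evolution is a perfect square, which gives the lower barrier in \eqref{eqn-conet}. When $\{f=0\}$ is a fixed flatter cone, the same inequality gives \eqref{eqn-CD} in a few lines. The only curvature quantity whose evolution we need is $1/H$. The upper barrier and uniqueness are both reduced to comparisons on bounded sets. In particular we use no integral estimates, no asymptotics of the curvature, no non-compact short time existence theorem and no flow in the sphere.

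Some of the devices involved have precedents. The Laplacian of $|F|$ enters \cite{DH} through the Hardy inequality, while we use it pointwise, and a flatter cone is used there to make a truncation compactly supported. Dividing the speed by a positive geometric quantity goes back to Tso \cite{Ts}. Gaining a good term by subtracting a subsolution is familiar from fully nonlinear elliptic equations; see for instance Guan \cite{Gu}. No result of \cite{DH}, \cite{CD} or \cite{CH} is used below.

\begin{rem}[The hypotheses]
Condition \eqref{eqn-H0} is used only to know that $H$ is bounded above on $M_0$. That existence needs no lower bound on $H$ was first shown in \cite{CD}. Uniqueness is proved among all entire solutions, convex or not, which satisfy the first inequality in \eqref{eqn-conet}.
\end{rem}

\begin{rem}[The convergence]
As in \cite{DH}, the convergence of $u$ is local, and by \eqref{eqn-conet} it cannot be uniform. We will see, however, that $Du(\cdot,t)\to0$ in $C^{0,\beta}(\R^n)$.
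\end{rem}

\section{Geometric equations and a comparison principle}\label{sec-prelim}

On a solution of \eqref{eqn-IMCF} we write $\nabla$ and $\Delta$ for the gradient and Laplacian of $M_t$, $A$ for its second fundamental form, and
$$\Box:=\frac{\partial}{\partial t}-\frac1{H^2}\,\Delta .$$
The standard variation formula $\partial_tH=-\Delta H^{-1}-|A|^2H^{-1}$ gives $\Box H^{-1}=|A|^2H^{-3}$. On a convex solution $|A|^2\le H^2$, and so
\begin{equation}\label{eqn-speed}
0\le\Box H^{-1}\le H^{-1}.
\end{equation}

We will use two elementary facts about a convex $C^2$ function $u$. First, if $u\le a|x|+\kappa$ on $\R^n$, then $|Du|\le a$. Second, since $(a_{ij})\ge W^{-4}I$, we have
\begin{equation}\label{eqn-hess}
0\le D^2u\le W^3H\,I .
\end{equation}

We quote one result on the flow. It is the main theorem of \cite{Ur2} for the speed $(\sum_i r_i^{-1})^{-1}$, where the $r_i$ are the principal radii.

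\begin{thm}[Urbas]\label{thm-urbas}
Every smooth closed uniformly convex hypersurface in $\R^{n+1}$ is the initial value of a smooth solution of \eqref{eqn-IMCF} on $[0,\infty)$ which consists of closed uniformly convex hypersurfaces.
\end{thm}

We also use the two basic interior estimates for a linear uniformly parabolic equation $v_t=A_{ij}D_{ij}v+B_iD_iv+g$. If the coefficients are bounded and $g=0$, then $\sup|v|$ controls a H\"older norm of $v$ (Krylov and Safonov \cite{KS}). If the coefficients and $g$ are bounded in a parabolic H\"older norm, then $\sup |v|$ and these bounds control the same norm of $v_t$, $Dv$ and $D^2v$, and likewise for higher derivatives (Schauder; see \cite{Li}).

The following comparison principle involves only a bounded set, so it needs no control of the equation at infinity.

\begin{prop}[Comparison principle]\label{prop-comp}
Let $u$ be an entire solution defined for $0\le t\le\tau$, and let $\phi\in C^0(\R^n\times[0,\tau])$ satisfy $u\le\phi$ at $t=0$. Assume that the set $U:=\{u>\phi\}\subset\R^n\times[0,\tau]$ is bounded, and that on $U$ the function $\phi$ is smooth, with $Q[\phi]>0$ and $\phi_t\ge-1/Q[\phi]$. Then $U$ is empty.
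\end{prop}

\begin{proof}
Otherwise, for small $\delta>0$, the function $u-\phi-\delta t$ attains a positive maximum at a point of $U$, where necessarily $t>0$. There $Du=D\phi$ and $D^2u\le D^2\phi$, so $0<Q[u]\le Q[\phi]$. Hence
$$\phi_t+\delta\le u_t=-\frac1{Q[u]}\le-\frac1{Q[\phi]}\le\phi_t,$$
which is impossible.
\end{proof}

\section{Conical barriers}\label{sec-cone}

In this section we obtain the two inequalities in \eqref{eqn-conet}, the first for closed solutions and the second for entire ones. We begin with the computation on which the paper is based.

\begin{lem}\label{lem-key}
Let $b=b(t)\in(0,1)$ be smooth and set $f:=\Fom-b\,|F|$ on a solution of \eqref{eqn-IMCF}. Wherever $f>0$,
\begin{equation}\label{eqn-key}
\Box f\ \ge\ \frac{(n-1)\,b}{|F|\,H^2}-\frac{2\sqrt{1-b^2}}{H}-b'\,|F| .
\end{equation}
\end{lem}

\begin{proof}
Where $f>0$ we have $F\ne0$. Let $\xi:=\om-b\,F/|F|$, and let $F^\top$ be the tangential part of $F$. From \eqref{eqn-IMCF} and $\Delta F=-H\nu$ we get
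$$\partial_tf=\frac{\langle\xi,\nu\rangle}H-b'\,|F|,\qquad
\Delta f=-H\,\langle\xi,\nu\rangle-\frac b{|F|}\Big(n-\frac{|F^\top|^2}{|F|^2}\Big).$$
It remains to note that $|F^\top|\le|F|$ and $|\xi|^2=1-b^2-2bf/|F|\le1-b^2$.
\end{proof}

Define the decreasing function
$$s(t):=\frac{\al(t)}{\sqrt{1+\al(t)^2}}\in(0,1),\qquad 0\le t<T.$$
A point $X=(x,x_{n+1})$ satisfies $x_{n+1}>\al(t)|x|$ if and only if $\langle X,\om\rangle>s(t)|X|$. Since $1-s^2=e^{-2(T-t)/(n-1)}$, we have
\begin{equation}\label{eqn-s}
-(n-1)\,s\,s'=1-s^2 .
\end{equation}

\begin{prop}[Barrier from below]\label{prop-below}
Let $M_t$, $0\le t<T$, be a closed solution of \eqref{eqn-IMCF}. If $\Fom>s(0)|F|$ on $M_0$, then $\Fom>s(t)|F|$ on $M_t$ for all $t<T$.
\end{prop}

\begin{proof}
Take $b=s$ in Lemma \ref{lem-key}. By \eqref{eqn-s}, wherever $f>0$,
$$\Box f\ \ge\ \frac1{|F|}\Big(\frac{\sqrt{(n-1)s}}{H}-\sqrt{-s'}\,|F|\Big)^2\ \ge\ 0 .$$
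So $\min_{M_t}f$ does not decrease while it is positive, and therefore it stays positive.
\end{proof}

\begin{prop}[Barrier from above]\label{prop-above}
Let $u$ be an entire solution on $[0,T)$ with $u(x,0)\le\al_0|x|+\kappa$. Then $u(x,t)\le\al(t)|x|+\kappa$ for all $t<T$.
\end{prop}

\begin{proof}
Fix $\tau<T$ and $\e>0$. With $r:=|x|$ and $L:=2n\max_{[0,\tau]}|\al'|^2$, let
$$\phi:=\al(t)\,r+\kappa+\e\,e^{Lt}r^2\qquad\mbox{on }\R^n\times[0,\tau].$$
As $u$ decreases in time, $u\le\al_0r+\kappa$. Hence $\{u>\phi\}$ is bounded and does not meet $\{r=0\}$.

For $r>0$ put $\sigma:=\e\,e^{Lt}r$, so that $\phi_r=\al+2\sigma$ and $r\phi_{rr}=2\sigma$. The function $p\mapsto p/(1+p^2)$ has Lipschitz constant $1$, so \eqref{eqn-alpha} gives
$$0<r\,Q[\phi]=\frac{r\,\phi_{rr}}{(1+\phi_r^2)^2}+\frac{(n-1)\,\phi_r}{1+\phi_r^2}\le\frac1{|\al'|}+2n\sigma .$$
Using $(1+y)^{-1}\ge1-y$ for $y\geq 0$, we find
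$$\frac1{Q[\phi]}\ge r\,\big(|\al'|-2n|\al'|^2\sigma\big)\ge r\,\big(|\al'|-L\sigma\big)=-\phi_t .$$
Proposition \ref{prop-comp} yields $u\le\phi$. Now let $\e\to0$.
\end{proof}

\section{The pointwise bound on $1/H$}\label{sec-speed}

We now apply Lemma \ref{lem-key} with a constant $b$, to obtain an explicit form of the estimate \eqref{eqn-CD} of Choi and Daskalopoulos.

\begin{thm}[Bound on the speed]\label{thm-speed}
Let $M_t$, $0\le t<T$, be a closed convex solution of \eqref{eqn-IMCF} with $\Fom>s(0)|F|$ on $M_0$. Then
\begin{equation}\label{eqn-bound}
\frac1H\le\frac{12}{s(t)^2}\,\sqrt{1+\frac1t}\;|F|\qquad\mbox{on }M_t,\quad 0<t<T.
\end{equation}
\end{thm}

\begin{proof}
Fix $\tau\in(0,T)$, and set $b:=s(\tau)/2$, $f:=\Fom-b|F|$ and $w:=(Hf)^{-1}$. By Proposition \ref{prop-below} we have $b|F|<f\le|F|$ for $t\le\tau$. Since $n\ge2$, Lemma \ref{lem-key} gives
$$\Box f\ge\frac{b^2}{fH^2}-\frac2H=f\,(b^2w^2-2w).$$
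Let $m>0$ be the maximum of $\sqrt t\,w$ over $M^n\times[0,\tau]$. At a point where it is attained we have $t>0$, $\nabla w=0$ and $\Box w\ge-w/(2t)$. As $H^{-1}=wf$, it follows from \eqref{eqn-speed} that at this point
$$1\ \ge\ \frac{\Box(wf)}{wf}=\frac{\Box w}{w}+\frac{\Box f}{f}\ \ge\ -\frac1{2t}+b^2w^2-2w .$$
Multiplying by $t\le\tau$ gives $b^2m^2\le\frac12+\tau+2\sqrt\tau\,m$, and hence $m\le3b^{-2}\sqrt{1+\tau}$. At time $\tau$ we conclude that $H^{-1}=wf\le m\,\tau^{-1/2}|F|$, which is \eqref{eqn-bound}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

From now on $u_0$ is as in Theorem \ref{thm-main}. We first approximate its graph from the inside by closed hypersurfaces of bounded curvature.

\begin{lem}[Closed approximations]\label{lem-approx}
There are a constant $H_0$ and, for small $\e>0$, smooth closed uniformly convex hypersurfaces $M_0^\e$ on which
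$$H\le H_0\qquad\mbox{and}\qquad\Fom>s(0)|F|,$$
and whose lower halves are graphs converging locally uniformly to $u_0$ as $\e\to0$.
\end{lem}

\begin{proof}
A differentiable function satisfying \eqref{eqn-cone0} cannot vanish at the origin, so $\inf u_0>0$. By \eqref{eqn-H0}, $H$ is then bounded on $M_0$. Since $|Du_0|\le\al_0$, \eqref{eqn-hess} shows that $0\le D^2u_0\le\Lambda I$ for some $\Lambda$.

Let $g_\e$ be the convolution of $u_0$ with an even mollifier supported in $B_\e$, $\e<1$. Then $0\le D^2g_\e\le\Lambda I$, and Jensen's inequality and the gradient bound give $u_0\le g_\e\le u_0+\al_0\e$. With $P:=\om/(2\e)$, define for $X=(x,x_{n+1})$
$$G(X):=g_\e(x)-x_{n+1}+\e|X|^2=g_\e(x)+\e|X-P|^2-\frac1{4\e},$$
and let $M_0^\e:=\{G=0\}$. On this set $|X-P|\le1/(2\e)$, while $G(P)\le-1/(8\e)$ for small $\e$. Convexity of $G$ gives $|DG(X)|\,|X-P|\ge-G(P)$ on $M_0^\e$, so $|DG|\ge1/4$ there. As $2\e I\le D^2G\le(\Lambda+2)I$, the hypersurface $M_0^\e$ is smooth, closed and uniformly convex, with $H\le H_0:=4n(\Lambda+2)$.

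On $M_0^\e$ we have $x_{n+1}\ge u_0(x)+\e|X|^2$. In particular $X\neq0$, and $x_{n+1}>u_0(x)\geq\al_0|x|$. Finally, given $R,\eta>0$, we have $G(x,u_0(x)+\eta)<0$ for all $|x|\le R$ once $\e$ is small. The lower half of $M_0^\e$ is then a graph over $B_R$ lying between $u_0$ and $u_0+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
{\em Existence.} Let $M_t^\e$ be the solution starting from $M_0^\e$ given by Theorem \ref{thm-urbas}. Proposition \ref{prop-below} and Theorem \ref{thm-speed} apply to it. Moreover $H\le H_0$ at all times, by the first inequality in \eqref{eqn-speed} and the maximum principle.

The convex bodies bounded by $M_t^\e$ increase with $t$. So over any given ball, for small $\e$ and all $t<T$, the lower half of $M_t^\e$ is the graph of a smooth convex solution $u^\e$ of \eqref{eqn-graph}, and
$$\al(t)|x|\le u^\e(x,t)\le u^\e(x,0).$$
Fix $R>0$ and $\tau<T$. These inequalities bound $u^\e$ on $B_{2R}$, so convexity bounds $Du^\e$ on $B_R$, and \eqref{eqn-hess} bounds $D^2u^\e$ there. Combining $-u^\e_t=W/H$ with $H\le H_0$ and \eqref{eqn-bound}, we obtain
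\begin{equation}\label{eqn-local}
|u^\e|+|Du^\e|+|D^2u^\e|\le C,\qquad H_0^{-1}\le-u^\e_t\le C\,t^{-1/2}
\end{equation}
on $B_R\times(0,\tau]$, with $C$ independent of $\e$.

\begin{claim}\label{claim-reg}
All derivatives of $u^\e$ are bounded on compact subsets of $\R^n\times(0,T)$, uniformly for small $\e$.
\end{claim}

Indeed, let us write $u$ for $u^\e$. Differentiating \eqref{eqn-graph}, we see that each of the functions $v=u_t$ and $v=D_lu$ solves
\begin{equation}\label{eqn-lin}
v_t=u_t^2\,\Big(a_{ij}(Du)\,D_{ij}v+\frac{\partial a_{ij}}{\partial p_k}(Du)\,D_{ij}u\,D_kv\Big).
\end{equation}
On compact subsets, \eqref{eqn-local} makes this equation uniformly parabolic with bounded coefficients. The Krylov--Safonov estimate therefore gives H\"older bounds for $u_t$ and $Du$. Rewriting \eqref{eqn-graph} as
$$u_t-a_{ij}(Du)\,D_{ij}u=u_t+\frac1{u_t},$$
we get a H\"older bound for $D^2u$ from the Schauder estimate. The coefficients of \eqref{eqn-lin} are now H\"older continuous, and repeated use of the Schauder estimates proves the claim.

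A subsequence of $u^\e$ thus converges locally smoothly on $\R^n\times(0,T)$ to a convex solution $u\ge\al(t)|x|$ of \eqref{eqn-graph}. The limit satisfies \eqref{eqn-bound} and $0<H\le H_0$. Integrating \eqref{eqn-local} in time and letting $\e\to0$ gives $0\le u_0-u(\cdot,t)\le2C\sqrt t$ on $B_R$. Hence $u$ is an entire solution with initial value $u_0$, and Proposition \ref{prop-above} completes \eqref{eqn-conet}.

To pass from \eqref{eqn-graph} to \eqref{eqn-IMCF}, take $F=(x(t),u(x(t),t))$ along the integral curves of $\dot x=Du/(WH)$. By \eqref{eqn-bound} and \eqref{eqn-conet} this vector field grows at most linearly in $x$, locally uniformly in $t\in(0,T)$. Its flow is therefore defined on all of $(0,T)$.

\smallskip

{\em Uniqueness.} Let $u_1,u_2$ be entire solutions with initial value $u_0$, both lying above $\al(t)|x|$. Fix $\tau,\delta>0$ with $\tau+\delta<T$. We compare the solution $u_1(x,t+\delta)$ with $\phi:=u_2(x,t)$ on $\R^n\times[0,\tau]$. At $t=0$ we have $u_1(\cdot,\delta)\le u_0=\phi$. Wherever $u_1(x,t+\delta)>u_2(x,t)$, Proposition \ref{prop-above} gives
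$$\big(\al(t)-\al(t+\delta)\big)\,|x|<\kappa .$$
Since $\al$ is continuous and strictly decreasing, these points form a bounded set. Proposition \ref{prop-comp} now shows that $u_1(x,t+\delta)\le u_2(x,t)$. Letting $\delta\to0$ we get $u_1\le u_2$, and by symmetry $u_1=u_2$.

\smallskip

{\em Convergence.} By \eqref{eqn-conet} and convexity, $|Du(\cdot,t)|\le\al(t)$, and this tends to $0$ as $t\to T$. The values $u(0,t)\in[0,\kappa]$ decrease to a limit $h$, so $u(\cdot,t)\to h$ locally uniformly. By \eqref{eqn-hess} we also have $0\le D^2u\le\Lambda_0I$ on $\R^n\times(0,T)$, where $\Lambda_0:=(1+\al_0^2)^{3/2}H_0$. Hence, for $\beta\in(0,1)$ and all $x,y\in\R^n$,
$$|Du(x,t)-Du(y,t)|\le\big(2\al(t)\big)^{1-\beta}\,\Lambda_0^\beta\,|x-y|^\beta .$$
Thus $Du(\cdot,t)\to0$ in $C^{0,\beta}(\R^n)$ and $u(\cdot,t)\to h$ in $C^{1,\beta}_{\rm loc}(\R^n)$.
\end{proof}

\end{document}
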